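\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{cor}[teor]{Corollary}
\theoremstyle{definition}
\newtheorem{oss}[teor]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}

\title{Optimality and symmetry-breaking in the isoperimetric problem of Aris with Robin boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the effectiveness factor of a catalyst pellet $\Om\subset\R^n$ with monotone kinetics and a finite Biot number. We prove that, among sets of given volume, the ball is the least effective for every monotone kinetics in the plane, for every convex kinetics in any dimension, and for every monotone kinetics in any dimension if the Biot number is at least $(n-2)/2$. By contrast, the inequalities for the minimal concentration and for the dead core, which hold under Dirichlet conditions, fail for every finite Biot number, already for nearly spherical ellipsoids.\smallskip

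\textsc{Keywords: effectiveness factor, dead core, Robin boundary conditions, symmetrisation, symmetry-breaking}

\textsc{MSC 2020: 35J61; 49Q10; 35B51; 35J25}
\end{abstract}

\tableofcontents

\section{Introduction}\label{intro}

Let $n\ge2$, let $\Om\subset\R^n$ be a bounded open set with Lipschitz boundary and outer normal $\nu$, and let $\beta>0$. We call \emph{kinetics} any non-decreasing function $f\colon[0,1]\to[0,+\infty)$ with $f(0)=0$ and $f>0$ on $(0,1]$; continuity is not required. The problem
\begin{equation}\label{pb}
\begin{cases}
\Delta c=f(c)&\text{in }\Om,\\[3pt]
\partial_\nu c=\beta(1-c)&\text{on }\partial\Om,
\end{cases}
\end{equation}
has a unique weak solution $c=c_\Om$ with values in $[0,1]$. The \emph{effectiveness factor} and the \emph{dead core} of $\Om$ are
\[
\eta(\Om)=\frac{1}{f(1)|\Om|}\int_\Om f(c_\Om)\,dx,\qquad \mathcal N(\Om)=\{x\in\Om:\ c_\Om(x)=0\}.
\]

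Problem \eqref{pb} is the basic model for an isothermal reaction in a porous catalyst, see \cite{A75}. A reactant, of concentration $1$ in the surrounding fluid, crosses a boundary film of conductance $\beta$, diffuses in the pellet $\Om$ and is consumed there at the rate $f(c)$. Thus $\eta(\Om)$ is the ratio between the actual conversion and the one that would occur if transport were instantaneous, and $\mathcal N(\Om)$ is the part of the pellet that the reactant never reaches. If $B_R$ is a ball with $|B_R|=|\Om|$, the dimensionless quantity $\beta R$ is the \emph{Biot number}. The Dirichlet condition $c=1$ corresponds to $\beta=+\infty$, that is, to neglecting the film.\medskip

The influence of the shape on $\eta$ was investigated by Aris \cite{A57}, who conjectured that the sphere is the least effective pellet of given volume. Under the Dirichlet condition, the conjecture was proved by Luss and Amundson \cite{LA67} for linear $f$, and by Bandle, Sperb and Stakgold \cite{BSS84} for monotone kinetics. In that setting Schwarz symmetrisation gives three inequalities at once (see \cite{BSS84} and \cite[Chapter 1]{D85}, and \cite{DG16} for Steiner symmetrisation):
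\begin{equation}\label{three}
\eta(\Om)\ge\eta(B_R),\qquad \inf_\Om c_\Om\ge\inf_{B_R}c_{B_R},\qquad |\mathcal N(\Om)|\le|\mathcal N(B_R)|.
\end{equation}

The proofs rest on the fact that the level sets of $c$ do not meet $\partial\Om$, which is false when $\beta$ is finite. Several ways around this obstacle are known. For the first Robin eigenvalue there is the method of Bossel and Daners \cite{B88,D06}. For quantities defined as the minimum of an energy there is the free discontinuity approach of \cite{BG15,BGN21}; however, $\eta$ is tied to the energy of \eqref{pb} in this way only for linear $f$. For the Poisson equation, Alvino, Nitsch and Trombetti \cite{ANT23} obtained comparison results in Lorentz spaces, and the pointwise inequality of Talenti \cite{T76} for a constant source in the plane. The latter, together with the $L^1$ comparison for general sources, has just been extended to all dimensions in \cite{P26a,P26b}. In these comparison results the source is prescribed and is replaced by its decreasing rearrangement. In \eqref{pb} it depends on the solution and increases towards the boundary. To our knowledge, the following question has remained open for nonlinear kinetics:\medskip

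\emph{Which of the inequalities \eqref{three} remain true at a finite Biot number?}\medskip

We show that the first inequality behaves differently from the other two. For the effectiveness factor we prove the following two theorems.

\begin{teor}\label{thm:mono}
Let $f$ be any kinetics, let $|\Om|=|B_R|$, and assume that
\begin{equation}\label{biot}
\beta R\ge\frac{n-2}{2}.
\end{equation}
Then $\eta(\Om)\ge\eta(B_R)$. If $f$ is strictly increasing, equality holds only if $\Om$ is a ball.
\end{teor}

\begin{teor}\label{thm:convex}
Let $f$ be a convex kinetics and let $|\Om|=|B_R|$. Then, for every $n\ge2$ and every $\beta>0$, we have $\eta(\Om)\ge\eta(B_R)$, with equality only if $\Om$ is a ball.
\end{teor}

\begin{oss}
Condition \eqref{biot} is empty for $n=2$, so the problem of Aris is completely solved in the plane. By Theorem \ref{thm:convex} it is also solved, in every dimension, for all reactions $f(c)=\lambda c^m$ of order $m\ge1$. For $n=3$, condition \eqref{biot} reads $\beta R\ge1/2$. This includes the range met in the application: diffusion through a fluid at rest already gives a spherical pellet a Biot number equal to the ratio between the diffusivities in the fluid and in the pellet, and this ratio exceeds $1$. We do not settle the case in which $n\ge3$, $\beta R<(n-2)/2$ and $f$ is not convex; see Section \ref{small}.
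\end{oss}

For the other two inequalities in \eqref{three}, symmetry-breaking occurs for every value of the Biot number. Let
\[
T_\eps=\operatorname{diag}(e^{\eps},e^{-\eps},1,\dots,1),\qquad E_\eps=T_\eps(B_R),
\]
so that $E_\eps$ is an ellipsoid with the same volume as $B_R$.

\begin{teor}\label{thm:break}
Let $n\ge2$ and $\beta,R>0$. For every sufficiently small $\eps>0$ the following properties hold:
\begin{itemize}
\item there exists a convex, piecewise linear kinetics for which
\[\inf_{E_\eps}c_{E_\eps}<\inf_{B_R}c_{B_R};\]
\item there exists a kinetics for which $\mathcal N(B_R)$ is a single point, while $|\mathcal N(E_\eps)|>0$.
\end{itemize}
\end{teor}

The paper is organised as follows.\medskip

\noindent Section \ref{tools} contains the basic properties of \eqref{pb} and the notation on rearrangements. In Section \ref{levels} we derive the differential inequalities satisfied by the level sets.\medskip

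\noindent In Section \ref{main} we deduce the three theorems from two propositions. The first, proved in Section \ref{majorant}, bounds the rearranged solution by a radial function; the idea is to keep the boundary integral produced by the Robin condition as a second unknown, instead of estimating it. The second, proved in Section \ref{barrier}, provides a barrier on $E_\eps$.\medskip

\noindent Section \ref{remarks} deals with reactions of order zero and with the range left open.

\section{Notation and tools}\label{tools}

We denote by $\omega_n$ the volume of the unit ball and set $\sigma=n\omega_n$. The dilation $x\mapsto x/R$ replaces $\beta$ by $\beta R$ and $f$ by $R^2f$, and leaves $\eta$ unchanged. Hence, from now on, we assume that
\[R=1,\qquad|\Om|=\omega_n.\]

\subsection{The reaction--diffusion problem}

A weak solution to \eqref{pb} is a function $c\in H^1(\Om)$ such that $0\le c\le1$ and
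\begin{equation}\label{weakc}
\int_\Om\nabla c\cdot\nabla\psi\,dx+\int_\Om f(c)\psi\,dx=\beta\int_{\partial\Om}(1-c)\psi\,d\Hn\qquad\text{for all }\psi\in H^1(\Om).
\end{equation}

\begin{lemma}\label{lem:basic}
Problem \eqref{pb} has a unique weak solution $c$. It belongs to $W^{2,q}_{\rm loc}(\Om)$ for every $q<\infty$, hence to $C^1(\Om)$, and
\begin{equation}\label{null}
|\{c>0,\ \nabla c=0\}|=0.
\end{equation}
In particular $|\{c=t\}|=0$ for every $t\in(0,1]$. If $f$ is convex, then $f$ is strictly increasing and $c>0$ in $\Om$.
\end{lemma}

\begin{proof}
Extend $f$ by $0$ on $(-\infty,0)$ and by $f(1)$ on $(1,+\infty)$, and let $\Phi$ be its primitive with $\Phi(0)=0$. The functional
\[
\frac12\int_\Om|\nabla c|^2\,dx+\int_\Om\Phi(c)\,dx+\frac\beta2\int_{\partial\Om}(1-c)^2\,d\Hn
\]
is strictly convex and coercive on $H^1(\Om)$, and by truncation its minimiser $c$ takes values in $[0,1]$. The minimiser satisfies \eqref{weakc} with $f(c)$ replaced by a bounded function $\xi$ such that $f(c^-)\le\xi\le f(c^+)$. Interior regularity gives $c\in W^{2,q}_{\rm loc}(\Om)$.

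Now $\nabla c=0$ a.e.\ on each level set of $c$, and $\xi=\Delta c=0$ a.e.\ on $\{\nabla c=0\}$. Since $\xi>0$ where $c>0$, we obtain \eqref{null} and the claim on the level sets. Moreover, $\xi=0=f(0)$ a.e.\ on $\{c=0\}$. As $f$ has at most countably many jumps, $\xi=f(c)$ a.e. Uniqueness follows from the monotonicity of $f$, testing with the difference of two solutions.

If $f$ is convex, then $f(t)/t$ is positive and non-decreasing. Hence $f$ is strictly increasing and $\Delta c\le f(1)c$. By the strong maximum principle, in each component of $\Om$ either $c>0$ or $c\equiv0$, and the boundary condition excludes the second case.
\end{proof}

We shall work with
\[u=1-c_\Om,\qquad g(t)=f(1-t).\]
The function $g$ is non-negative and non-increasing on $[0,1]$, and
\begin{equation}\label{weak}
\int_\Om\nabla u\cdot\nabla\psi\,dx+\beta\int_{\partial\Om}u\psi\,d\Hn=\int_\Om g(u)\psi\,dx\qquad\text{for all }\psi\in H^1(\Om).
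\end{equation}
By uniqueness, the solution on $B_1$ is radial. Writing $1-c_{B_1}(x)=v(|x|)$ and integrating the equation, we find
\begin{equation}\label{v}
v(s)=\frac{F_0(1)}{\beta}+\int_s^1\frac{F_0(\tau)}{\tau^{n-1}}\,d\tau,\qquad\text{where}\quad F_0(s)=\int_0^sg(v(\tau))\tau^{n-1}\,d\tau.
\end{equation}
In particular $v$ is non-increasing and $v(1)>0$.

\subsection{Rearrangements}

Let $T=\sup_\Om u\in(0,1]$. For $t\in[0,T)$ we define $r(t)\in(0,1]$ by
\[|\{u>t\}|=\omega_nr(t)^n.\]
By Lemma \ref{lem:basic}, $r(0)=1$. By \eqref{null} and the coarea formula, $r$ is locally absolutely continuous on $[0,T)$. Furthermore, $r(t)\to0$ as $t\to T$ if $\mathcal N(\Om)$ is empty.

The radial profile of the Schwarz rearrangement of $u$ is the non-increasing function
\[U(s)=\sup\{t\in[0,T):\ r(t)>s\},\qquad s\in(0,1).\]
In analogy with \eqref{v}, we set
\begin{equation}\label{W}
F(s)=\int_0^sg(U(\tau))\tau^{n-1}\,d\tau,\qquad W(s)=\frac{F(1)}{\beta}+\int_s^1\frac{F(\tau)}{\tau^{n-1}}\,d\tau.
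\end{equation}
Thus $W(|x|)$ solves the Robin problem in $B_1$ with source $g(U(|x|))$. By equimeasurability,
\begin{equation}\label{Ft}
\int_{\{u>t\}}g(u)\,dx=\sigma F(r(t)),\qquad \eta(\Om)=\frac{nF(1)}{f(1)},\qquad\eta(B_1)=\frac{nF_0(1)}{f(1)}.
\end{equation}
Testing \eqref{weak} with $(u-t)_+$ shows that $F(r(t))>0$ for every $t\in[0,T)$. Finally, since $g\circ U$ is non-decreasing,
\begin{equation}\label{Fmono}
s\mapsto s^{-n}F(s)\quad\text{is non-decreasing on }(0,1].
\end{equation}

\section{Level set estimates}\label{levels}

For $t\in[0,T)$ we introduce the quantities
\[
e(t)=\frac1\sigma\Hn(\partial\Om\cap\{u>t\}),\qquad G(t)=\frac1\sigma\int_{\partial\Om}(u-t)_+\,d\Hn,\qquad D(t)=-\frac1\sigma\frac{d}{dt}\int_{\{u>t\}}|\nabla u|^2\,dx,
\]
where on $\partial\Om$ the function $u$ stands for its trace, and $D\ge0$ is defined almost everywhere. The function $G$ is Lipschitz, and, taking $\psi=1$ in \eqref{weak},
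\begin{equation}\label{G}
G'=-e\quad\text{a.e.},\qquad\beta G(0)=F(1).
\end{equation}
The next lemma follows the argument of \cite{T76,ANT23}, except that we do not merge the interior and the exterior parts of the boundary of $\{u>t\}$ in the Cauchy--Schwarz inequality.

\begin{lemma}\label{lem:levels}
For almost every $t\in(0,T)$, writing $r=r(t)$, we have
\begin{align}
D+\beta te&=F(r)-\beta G,\label{flux}\\
(r^{n-1}-e)_+^2&\le D\,r^{n-1}(-r').\label{iso}
\end{align}
\end{lemma}

\begin{proof}
Let $\psi_\delta=\delta^{-1}\min\{(u-t)_+,\delta\}$, which increases to the indicator function of $\{u>t\}$ as $\delta\to0^+$. Using $\psi_\delta$ in \eqref{weak} and passing to the limit, we get
\[\sigma D+\beta\int_{\partial\Om\cap\{u>t\}}u\,d\Hn=\sigma F(r).\]
The boundary integral equals $\sigma(te+G)$, whence \eqref{flux}.

The extension by zero of $\psi_\delta$ belongs to $BV(\R^n)$, and the sharp Sobolev inequality in $BV(\R^n)$ gives
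\[
n\omega_n^{1/n}\|\psi_\delta\|_{L^{n/(n-1)}(\Om)}\le\int_\Om|\nabla\psi_\delta|\,dx+\int_{\partial\Om}\psi_\delta\,d\Hn.
\]
The left-hand side tends to $\sigma r^{n-1}$, and the last term tends to $\sigma e$. Moreover,
\[
\int_\Om|\nabla\psi_\delta|\,dx\le\left(\frac1\delta\int_{\{t<u\le t+\delta\}}|\nabla u|^2\,dx\right)^{1/2}\left(\frac{|\{t<u\le t+\delta\}|}{\delta}\right)^{1/2}\longrightarrow\sigma\left(D\,r^{n-1}(-r')\right)^{1/2}.
\]
This proves \eqref{iso}.
\end{proof}

We shall integrate these relations against two families of weights. For $p\in\{0,n\}$ and $s\in(0,1]$, let
\begin{equation}\label{weights}
q_p(s)=\frac1\beta+\int_s^1\tau^{p+1-n}\,d\tau,\qquad k_p(s)=\beta s^{n-1-p}q_p(s).
\end{equation}

\begin{lemma}\label{lem:weights}
For $p\in\{0,n\}$ and $s\in(0,1]$ we have
\begin{equation}\label{WF}
s^pW(s)\ge q_p(s)F(s).
\end{equation}
Moreover, the inequality
\begin{equation}\label{two}
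k_p+k_n\ge2\quad\text{on }(0,1]
\end{equation}
holds for $p=n$ and every $\beta>0$, and for $p=0$ if $\beta\ge(n-2)/2$.
\end{lemma}

\begin{proof}
By \eqref{Fmono}, $F(\tau)\ge\tau^ps^{-p}F(s)$ for $\tau\in[s,1]$. Inserting this in \eqref{W} gives \eqref{WF}. Next,
\[k_n(s)=\frac1s+\frac\beta2\left(\frac1s-s\right)\ge1,\]
which is \eqref{two} for $p=n$. If $\beta\ge(n-2)/2$, then
\[\beta\int_s^1\tau^{1-n}\,d\tau\ge\frac{s^{2-n}-1}{2},\]
the right-hand side being zero for $n=2$. Hence $k_0(s)\ge(s^{n-1}+s)/2$. Writing $s=\exp(-y)$ with $y\ge0$, we obtain
\[
k_0(s)\ge1-\frac n2y,\qquad k_n(s)\ge\exp(y)+\frac{n-2}{2}\sinh y\ge1+\frac n2y,
\]
and \eqref{two} follows.
\end{proof}

\section{Proof of the main theorems}\label{main}

Theorems \ref{thm:mono} and \ref{thm:convex} rely on the following comparison between $U$ and $W$, whose proof is postponed to Section \ref{majorant}.

\begin{prop}\label{prop:maj}
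Let $f$ be any kinetics.
\begin{enumerate}
\item[(a)] If $\beta\ge(n-2)/2$, then $U\le W$ on $(0,1)$.
\item[(b)] If $\mathcal N(\Om)$ is empty, then, for every $\beta>0$,
\[\int_s^1\big(W(\tau)-U(\tau)\big)\tau^{n-1}\,d\tau\ge0\qquad\text{for all }s\in[0,1].\]
\end{enumerate}
\end{prop}

To pass from $W$ to $v$ we examine the outermost interval on which $F<F_0$, as is customary in the Dirichlet case \cite{BSS84,D85}.

\begin{proof}[Proof of Theorems \ref{thm:mono} and \ref{thm:convex}]
Recall that a convex kinetics is strictly increasing. By \eqref{Ft}, it is enough to exclude the following two situations:
\begin{enumerate}
\item[(i)] $F(1)<F_0(1)$;
\item[(ii)] $F(1)=F_0(1)$, $f$ is strictly increasing, and $\Om$ is not a ball.
\end{enumerate}
We claim that in both of them $F<F_0$ on some interval $(1-\delta,1)$. This is clear in case (i). In case (ii) the isoperimetric inequality gives $\Hn(\partial\Om)>\sigma$, so that, by \eqref{G} and \eqref{v},
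\[
\lim_{s\to1^-}U(s)=\inf_\Om u\le\frac{1}{\Hn(\partial\Om)}\int_{\partial\Om}u\,d\Hn<\frac{F(1)}{\beta}=v(1).
\]
Hence $g(U)>g(v)$ near $s=1$. There $F-F_0$ is strictly increasing, and it vanishes at $s=1$, which proves the claim.

Since $F(0)=F_0(0)$, there exists $s_0\in[0,1)$ such that $F(s_0)=F_0(s_0)$ and $F<F_0$ on $(s_0,1)$. Comparing \eqref{v} and \eqref{W}, we see that
\begin{equation}\label{Wv}
W<v\qquad\text{on }(s_0,1).
\end{equation}
On the other hand,
\begin{equation}\label{diff}
F(1)-F_0(1)=\int_{s_0}^1\big(g(U)-g(v)\big)s^{n-1}\,ds.
\end{equation}

Assume first that $\beta\ge(n-2)/2$. By Proposition \ref{prop:maj}(a) and \eqref{Wv}, $U<v$ on $(s_0,1)$. Thus the integral in \eqref{diff} is non-negative, and it is positive if $f$ is strictly increasing. This contradicts both (i) and (ii), and proves Theorem \ref{thm:mono}.

Assume now that $f$ is convex. By Lemma \ref{lem:basic}, $\mathcal N(\Om)$ is empty and $0<1-v(s)\le1-v(1)<1$. Let $\gamma(s)$ be the right derivative of $f$ at $1-v(s)$. The function $\gamma$ is positive, bounded and non-decreasing, and by convexity $g(U)-g(v)\ge\gamma\,(v-U)$. Therefore
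\[
F(1)-F_0(1)\ge\int_{s_0}^1\gamma\,(v-W)s^{n-1}\,ds+\int_{s_0}^1\gamma\,(W-U)s^{n-1}\,ds.
\]
The first integral is positive by \eqref{Wv}. Each non-empty superlevel set of $\gamma$ in $(s_0,1)$ is an interval with right endpoint $1$. So the second integral is non-negative, by the layer-cake formula and Proposition \ref{prop:maj}(b). Again (i) and (ii) are contradicted, and Theorem \ref{thm:convex} follows.
\end{proof}

We turn to Theorem \ref{thm:break}. The two statements correspond to the two choices
\begin{equation}\label{ab}
(a,b)=(0,1)\qquad\text{and}\qquad(a,b)=\left(\frac{2n\beta}{2+\beta},0\right).
\end{equation}
Let $C(|x|)$ be the radial solution to $\Delta C=a+bC$ in $B_1$ with $C'(1)=\beta(1-C(1))$. In the first case $C(s)$ is a positive multiple of $s^{1-n/2}I_{n/2-1}(s)$, where $I_m$ is the modified Bessel function. In the second one
\[C(s)=\frac{\beta s^2}{2+\beta}.\]
In both cases $C'>0$ on $(0,1]$ and $c_0:=C(1)\in(0,1)$. We prove the next proposition in Section \ref{barrier}.

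\begin{prop}\label{prop:bar}
Let $(a,b)$ be as in \eqref{ab}. For every sufficiently small $\eps>0$ there exists $\varphi\in C^2(\overline{E_\eps})$ such that
\[\Delta\varphi=a+b\varphi\quad\text{in }E_\eps,\qquad\varphi(0)<C(0),\]
and at each point of $\partial E_\eps$ either $\varphi=c_0$ or $\partial_\nu\varphi\ge\beta(1-\varphi)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:break}]
For $\Lambda>0$ consider the kinetics
\[f_\Lambda(0)=0,\qquad f_\Lambda(c)=a+bc+\Lambda(c-c_0)_+\quad\text{for }c\in(0,1],\]
which is convex and piecewise linear if $a=0$. Since $0<C\le c_0$ on $(0,1]$, the solution to \eqref{pb} in $B_1$ is $C(|x|)$ for every $\Lambda$. Its infimum is $C(0)$, and for $a>0$ its dead core is the origin.

Fix $\eps$ and $\varphi$ as in Proposition \ref{prop:bar}, set $E=E_\eps$, and let $c_\Lambda$ be the solution in $E$. Testing \eqref{weakc} with $y_\Lambda=(c_\Lambda-c_0)_+$ gives
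\[\int_E|\nabla y_\Lambda|^2\,dx+\Lambda\int_Ey_\Lambda^2\,dx\le\beta\Hn(\partial E).\]
Thus $y_\Lambda\rightharpoonup0$ in $H^1(E)$ as $\Lambda\to+\infty$, and by the compactness of the trace
\begin{equation}\label{trace}
\int_{\partial E}y_\Lambda\,d\Hn\to0.
\end{equation}

Suppose that, along a sequence $\Lambda\to+\infty$,
\begin{equation}\label{lower}
f_\Lambda(c_\Lambda)\ge a+bc_\Lambda\qquad\text{a.e.\ in }E.
\end{equation}
Let $z_\Lambda=(c_\Lambda-\varphi)_+$. We have $\Delta(c_\Lambda-\varphi)\ge0$ a.e.\ on $\{z_\Lambda>0\}$, so $z_\Lambda$ is subharmonic by Kato's inequality. Testing the equations of $c_\Lambda$ and $\varphi$ with $z_\Lambda$ and subtracting, we get
\[
\int_E|\nabla z_\Lambda|^2\,dx+\beta\int_{\partial E}z_\Lambda^2\,d\Hn\le\int_{\partial E}\big(\beta(1-\varphi)-\partial_\nu\varphi\big)z_\Lambda\,d\Hn.
\]
The factor in brackets is bounded, and where it is positive we have $\varphi=c_0$, that is, $z_\Lambda=y_\Lambda$. By \eqref{trace}, $z_\Lambda\to0$ in $H^1(E)$, and the mean value inequality gives $z_\Lambda(0)\to0$. Hence, along the sequence,
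\begin{equation}\label{limsup}
\limsup_{\Lambda\to+\infty}c_\Lambda(0)\le\varphi(0)<C(0).
\end{equation}

If $a=0$, then \eqref{lower} holds for every $\Lambda$, and \eqref{limsup} proves the first statement. If $a>0$, then $C(0)=0$ and \eqref{limsup} is impossible, because $c_\Lambda\ge0$. So \eqref{lower} fails for all large $\Lambda$. As $f_\Lambda(c)\ge a+bc$ for $c>0$, this means that $|\{c_\Lambda=0\}|>0$, which is the second statement.
\end{proof}

\subsection{The radial majorant}\label{majorant}

\begin{proof}[Proof of Proposition \ref{prop:maj}]
Take $p=0$ in case (a) and $p=n$ in case (b), so that \eqref{two} holds. Fix $\eps>0$. For $t\in[0,T)$, writing $r=r(t)$, we define
\begin{align*}
X(t)&=-\int_0^t\big(W(r(\tau))+\eps-\tau\big)\,(r^p)'(\tau)\,d\tau,\\
Z(t)&=r^p\big(W(r)+\eps-t\big)+X(t)-\beta q_p(r)G(t).
\end{align*}
Note that $X\equiv0$ if $p=0$. Both functions are locally absolutely continuous, and by \eqref{G} and \eqref{W} we have $Z(0)=W(1)+\eps-G(0)=\eps$. We shall prove that $Z>0$ on $[0,T)$.

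Set
\[I=r^{n-1},\qquad x=\frac eI,\qquad N=F(r)-\beta G.\]
By \eqref{flux}, $N=D+\beta te\ge0$ a.e. Using $W'(r)=-F(r)/I$, $q_p'(r)=-r^p/I$ and $G'=-e$, we compute
\begin{equation}\label{Zprime}
Z'=r^p\left(\frac{(-r')N}{I}-1+k_p(r)\,x\right)\qquad\text{a.e.}
\end{equation}

\medskip\noindent\emph{Step 1: if $Z\ge0$ on $[0,t_1]$, then $X\ge0$ on $[0,t_1]$.} Indeed, $X(0)=0$ and, a.e.\ in $(0,t_1)$,
\[
\left(\frac{X}{r^p}\right)'=\frac{-(r^p)'}{r^{2p}}\Big(r^p\big(W(r)+\eps-t\big)+X\Big)=\frac{-(r^p)'}{r^{2p}}\big(Z+\beta q_p(r)G\big)\ge0.
\]

\medskip\noindent\emph{Step 2: $Z'(t)\ge0$ at almost every $t$ such that}
\begin{equation}\label{good}
tF(r)>W(r)N.
\end{equation}
Inequality \eqref{WF} with $p=n$ reads $\beta IW(r)\ge k_n(r)F(r)$. Together with \eqref{good} and $F(r)>0$, it gives $\beta tI\ge k_nN$; here and below the functions $k_n,k_p$ are evaluated at $r$. Hence, by \eqref{flux},
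\begin{equation}\label{Dbound}
0\le D=N-\beta tIx\le N(1-k_nx).
\end{equation}
We have $N>0$: otherwise $D=e=0$ by \eqref{flux}, and \eqref{iso} would give $I=0$. Thus $1-k_nx\ge0$.

If $1-k_px\le0$, then $Z'\ge0$ by \eqref{Zprime}. If $1-k_px>0$, then \eqref{two} yields
\[0<(1-k_px)+(1-k_nx)\le2(1-x).\]
So $x<1$ and, by the inequality between the arithmetic and the geometric mean,
\[(1-k_px)(1-k_nx)\le(1-x)^2.\]
On the other hand, \eqref{iso} and \eqref{Dbound} give
\[0<(1-x)^2\le\frac{(-r')D}{I}\le\frac{(-r')N}{I}\,(1-k_nx).\]
It follows that $1-k_nx>0$ and $(-r')N/I\ge1-k_px$, that is, $Z'\ge0$.

\medskip\noindent\emph{Step 3: $Z>0$ on $[0,T)$.} Suppose not, and let $t_1\in(0,T)$ be the first zero of $Z$. We claim that, at $t=t_1$,
\begin{equation}\label{good2}
\beta G\,W(r)>\big(W(r)-t_1\big)F(r),
\end{equation}
which is a restatement of \eqref{good}. If $W(r)<t_1$, the right-hand side is negative and there is nothing to prove. Let $W(r)\ge t_1$. By Step 1, $X(t_1)\ge0$, so that $Z(t_1)=0$ implies
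\[\beta q_p(r)G\ge r^p\big(W(r)+\eps-t_1\big).\]
Multiplying by $W(r)/q_p(r)$ and using \eqref{WF}, we obtain $\beta GW(r)\ge(W(r)+\eps-t_1)F(r)$, whence \eqref{good2}.

By continuity, \eqref{good} holds on an interval $(t_1-\delta,t_1)\subset(0,t_1)$. By Step 2, $Z(t_1)\ge Z(t_1-\delta)>0$, which is a contradiction.

\medskip\noindent\emph{Step 4: conclusion.} Let $p=0$. Since $G\ge0$, Step 3 gives $t<W(r(t))+\eps$, and therefore $t\le W(r(t))$ for all $t\in[0,T)$. If $s\in(0,1)$ and $0\le t<U(s)$, then $r(t)>s$, so that $t\le W(r(t))\le W(s)$. This proves (a).

Let $p=n$. We have $U(r(\tau))=\tau$ whenever $r'(\tau)<0$. Hence, by Steps 1 and 3 and a change of variable,
\[0\le X(t)=n\int_{r(t)}^1\big(W(s)+\eps-U(s)\big)s^{n-1}\,ds\qquad\text{for all }t\in[0,T).\]
If $\mathcal N(\Om)$ is empty, $r(t)$ takes every value in $(0,1]$. Letting $\eps\to0$, we obtain (b).
\end{proof}

\subsection{A barrier on ellipsoids}\label{barrier}

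We start from the solution in $E_\eps$ with constant boundary value $c_0$. On the flatter part of $\partial E_\eps$ it requires a larger flux than the film supplies, by an amount of order $\eps$. This leaves room to lower it by an amount of the same order. The sign of the excess flux comes from a Wronskian identity, in which the derivative of the radial profile is used as the mode of degree one; we borrow this device from \cite[Section 4.1]{CV26}.

\begin{proof}[Proof of Proposition \ref{prop:bar}]
For $|\eps|$ small, let $C_\eps$ be the solution to
\[\Delta C_\eps=a+bC_\eps\quad\text{in }E_\eps,\qquad C_\eps=c_0\quad\text{on }\partial E_\eps.\]
The function $C_\eps\circ T_\eps$ solves a Dirichlet problem in $B_1$ whose coefficients are constant and depend smoothly on $\eps$. By Schauder theory, $\eps\mapsto C_\eps\circ T_\eps$ is smooth with values in $C^{2,\alpha}(\overline{B_1})$, $\alpha\in(0,1)$. Exchanging $x_1$ and $x_2$ maps $E_\eps$ onto $E_{-\eps}$, so $C_\eps(0)$ is even in $\eps$ and
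\begin{equation}\label{centre}
C_\eps(0)=C(0)+O(\eps^2).
\end{equation}

Let $A=\operatorname{diag}(1,-1,0,\dots,0)$, and let $Y(x)=Ax\cdot x=x_1^2-x_2^2$, which on $\partial B_1$ is a spherical harmonic of degree two. The derivative $\dot C$ of $C_\eps$ at $\eps=0$ solves $\Delta\dot C=b\dot C$ in $B_1$, with $\dot C=-C'(1)Y$ on $\partial B_1$. Therefore
\[\dot C(x)=-C'(1)V(|x|)Y(x/|x|),\]
where $V$ is the bounded solution to
\[(s^{n-1}V')'=\left(b+\frac{2n}{s^2}\right)s^{n-1}V,\qquad V(1)=1.\]
Explicitly, $V(s)=s^2$ if $b=0$, and $V(s)$ is a multiple of $s^{1-n/2}I_{n/2+1}(s)$ if $b=1$. In both cases $V>0$ on $(0,1]$.

The derivative of the unit normal is tangential, while $\nabla C$ is normal to $\partial B_1$. Hence, for $x\in\partial B_1$,
\[
\frac{d}{d\eps}\Big|_{\eps=0}(\partial_\nu C_\eps)(T_\eps x)=x\cdot\big(\nabla\dot C+D^2C\,Ax\big)=-\kappa Y(x),\qquad\kappa=C'(1)V'(1)-C''(1).
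\]
The function $C'$ solves the same equation as $V$, with $n-1$ in place of $2n$. Consequently,
\[\kappa=\int_0^1\big(s^{n-1}(V'C'-VC'')\big)'\,ds=(n+1)\int_0^1s^{n-3}VC'\,ds>0.\]
Recalling that $C'(1)=\beta(1-c_0)$, we have shown that, uniformly on $\partial B_1$,
\begin{equation}\label{excess}
(\partial_\nu C_\eps)\circ T_\eps=\beta(1-c_0)-\eps\kappa Y+O(\eps^2).
\end{equation}

Choose $\chi\in C^\infty(\partial B_1)$, non-negative and not identically zero, with support in $\{Y\le-1/2\}$. Let $h_\eps$ solve $\Delta h_\eps=bh_\eps$ in $E_\eps$, with $h_\eps\circ T_\eps=\chi$ on $\partial B_1$. Then $h_\eps\circ T_\eps\to h_0$ in $C^{2,\alpha}(\overline{B_1})$, and $h_0(0)>0$ by the strong maximum principle. So there exists $K>0$ such that, for $\eps$ small,
\[|h_\eps|+|\nabla h_\eps|\le K\quad\text{in }\overline{E_\eps},\qquad h_\eps(0)\ge\frac1K.\]
For $\eps>0$ we define
\[\varphi=C_\eps-\delta\eps h_\eps,\qquad\delta=\frac{\kappa}{4K(1+\beta)}.\]
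Clearly $\Delta\varphi=a+b\varphi$, and $\varphi=c_0$ on $\partial E_\eps\setminus T_\eps(\operatorname{supp}\chi)$. On $T_\eps(\operatorname{supp}\chi)$, by \eqref{excess},
\[\partial_\nu\varphi-\beta(1-\varphi)\ge\frac{\kappa\eps}{2}-\delta\eps(1+\beta)K+O(\eps^2)=\frac{\kappa\eps}{4}+O(\eps^2),\]
which is positive for $\eps$ small. Finally, by \eqref{centre},
\[\varphi(0)\le C(0)-\frac{\delta\eps}{K}+O(\eps^2)<C(0).\qedhere\]
\end{proof}

\section{Further remarks}\label{remarks}

\subsection{Reactions of order zero}

Theorem \ref{thm:break} rules out a dead core inequality valid for all kinetics. The inequality does hold for reactions of order zero, that is, when $f\equiv\lambda>0$ on $(0,1]$. In this case
\[\eta(\Om)=1-\frac{|\mathcal N(\Om)|}{|\Om|},\]
and Theorem \ref{thm:mono} takes the following form.

\begin{cor}
For a reaction of order zero, if $|\Om|=|B_R|$ and $\beta R\ge(n-2)/2$, then $|\mathcal N(\Om)|\le|\mathcal N(B_R)|$.
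\end{cor}

The kinetics in the second part of Theorem \ref{thm:break} differs from one of order zero only at concentrations above $c_0$, which the ball does not attain.

\subsection{Small Biot numbers}\label{small}

Assumption \eqref{biot} is used only to obtain \eqref{two} for $p=0$, and it is necessary for that inequality, because
\[(k_0+k_n)(1)=2,\qquad(k_0+k_n)'(1)=n-2-2\beta.\]
This shows the limit of the argument in Section \ref{majorant}, but it does not produce a counterexample. When $g(u)$ is constant, Proposition \ref{prop:maj}(a) is the pointwise comparison for the Robin torsion function, which is known for every $\beta>0$ by \cite{P26a,P26b}. We therefore expect Theorem \ref{thm:mono} to hold without \eqref{biot}. By the proof in Section \ref{main}, it would be enough to establish Proposition \ref{prop:maj}(a) for $0<\beta<(n-2)/2$, which we have not been able to do.

\end{document}
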